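\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rs}{rsupp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
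\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[First order rigidity of symplectic manifolds]{First order rigidity of closed symplectic manifolds is independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Banyaga, the group of Hamiltonian diffeomorphisms determines a closed symplectic manifold up to symplectomorphism and scaling. We show that the same assertion for the first order theory of the group is independent of ZFC, already for the four-torus and the K3 surface. More precisely, let $X$ be a closed manifold. If the moduli space of symplectic forms on $X$ is $T_0$, then the theory determines the form. Otherwise, the theory determines the form under $V=L$, but fails to do so after one Cohen real is added, or when all projective sets have the Baire property. In contrast, we prove in ZFC that each closed contact manifold, and each closed symplectic manifold with rational periods, is characterized by a single sentence of group theory.
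\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we settle the first order rigidity problem for closed symplectic manifolds and closed contact manifolds.

Manifolds are smooth, connected and without boundary. A \emph{structure} on a manifold $M$ of dimension at least two is either a symplectic form or a contact hyperplane field. An \emph{equivalence} of symplectic manifolds $(M,\omega)\to(N,\omega')$ is a diffeomorphism $f$ with $f^*\omega'=c\,\omega$ for a constant $c\ne0$. An equivalence of contact manifolds is a contactomorphism. We write $\Aut(M,\tau)$ for the group of self-equivalences of a structure $\tau$, and $K(M,\tau)$ for the group of time-one maps of compactly supported Hamiltonian, respectively contact, isotopies. Thus $K(M,\omega)=\Ham(M,\omega)$ in the symplectic case. A group $G$ is \emph{admissible} for $(M,\tau)$ if
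\[K(M,\tau)\le G\le\Aut(M,\tau).\]

We write $G\equiv H$ when two groups are \emph{elementarily equivalent}, that is, satisfy the same first order sentences. A symplectic manifold $(M,\omega)$ is \emph{first order rigid} if it is equivalent to every symplectic manifold $(N,\omega')$, compact or not, with $\Ham(M,\omega)\equiv\Ham(N,\omega')$.

For a closed manifold $X$, let $\Omega(X)$ be the Polish space of symplectic forms on $X$ with the $C^\infty$ topology. The equivalence classes in $\Omega(X)$ are the orbits of $\Diff(X)\times\R^*$. We call $X$ \emph{tame} if distinct orbits have distinct closures, which means that the moduli space $\Omega(X)/(\Diff(X)\times\R^*)$ is $T_0$. Otherwise $X$ is \emph{wild}. Let $\mathsf{PBP}$ be the assertion that every projective subset of a Polish space has the Baire property. It follows from projective determinacy, and is consistent relative to ZFC by Shelah~\cite{Shelah}.

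\begin{mainthm}
Let $X$ be a closed manifold.
\begin{enumerate}[(i)]
\item If $X$ is tame, then $(X,\omega)$ is first order rigid for all $\omega\in\Omega(X)$.
\item If $V=L$, then $(X,\omega)$ is first order rigid for all $\omega\in\Omega(X)$.
\item Suppose that $X$ is wild. Under $\mathsf{PBP}$, there are continuum many pairwise inequivalent symplectic forms on $X$ whose Hamiltonian groups are elementarily equivalent. Without any set theoretic hypothesis, adding one Cohen real forces the existence of two such forms.
\end{enumerate}
The tori $T^{2n}$ with $n\ge2$, the K3 surface, and the products of these with arbitrary closed symplectic manifolds are wild.
\end{mainthm}

\begin{rem}
Our proofs of (i) and (ii) apply to arbitrary admissible groups. The proof of (iii) applies equally to $\Symp(X,\omega)$ and to its identity component. We do not attempt to list all wild manifolds.
\end{rem}

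The analogous problem for isomorphisms is classical. Banyaga showed that a closed symplectic manifold is determined up to equivalence by its symplectomorphism group, and also by its Hamiltonian group~\cite{Ban1,Ban2,BanBook}. For contact manifolds, see Banyaga--McInerney~\cite{BanMc} and Rybicki~\cite{Rybicki}. The Main Theorem shows that the elementary version of Banyaga's theorem can be neither proved nor refuted.

\begin{cor}\label{cor:independent}
Assume that ZFC is consistent, and let $n\ge2$. The statement that all closed symplectic $2n$--manifolds are first order rigid is independent of ZFC. So is its restriction to simply connected manifolds, and so is its restriction to linear symplectic forms on $T^{2n}$.
\end{cor}

First order reconstruction of spaces from transformation groups goes back to Rubin; see~\cite{Rubin}. Kim, Koberda and de la Nuez Gonz\'alez proved that a compact manifold is characterized by one sentence about its homeomorphism group~\cite{KKN1}. They then proved the corresponding result for the diffeomorphism groups and the volume preserving diffeomorphism groups of closed manifolds~\cite{KKN2}; this covers symplectomorphism groups of surfaces. These are theorems of ZFC. Hanson, Koberda, de la Nuez Gonz\'alez and Rosendal showed that rigidity for homeomorphism groups of \emph{noncompact} manifolds holds under $V=L$ and fails under $\mathsf{PBP}$~\cite{HKNR}. In symplectic geometry, independence thus occurs on a fixed closed manifold, and even in a finite dimensional family of structures. It does not occur for contact structures, or for many familiar symplectic forms.

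\begin{thm}\label{thm:zfc}
Let $G$ and $H$ be admissible for $(M,\tau)$ and $(N,\tau')$, where $M$ is closed.
\begin{enumerate}[(1)]
\item Suppose that $\tau$ is a contact structure, or a multiple of a symplectic form whose periods are definable in second order arithmetic (for instance rational, algebraic or computable). There is a sentence $\phi$, depending only on $(M,\tau)$, such that $H\models\phi$ if and only if $(N,\tau')$ is equivalent to $(M,\tau)$.
\item If $(M,\tau)$ is a symplectic four-manifold with $b^+=1$ and $G\equiv H$, then $(N,\tau')$ is equivalent to $(M,\tau)$.
\item If $G$ embeds elementarily in $H$, then $(N,\tau')$ is equivalent to $(M,\tau)$.
\end{enumerate}
\end{thm}

By part (3), the groups in part (iii) of the Main Theorem are pairwise non-isomorphic, and none of them embeds elementarily in another.

The Main Theorem rests on two results. The first says that group sentences express all definable properties of closed structures in a given dimension. Let $\cE_d$ be the set of pairs $(X,\sigma)$, where $X$ is a closed submanifold of $\R^d$ and $\sigma$ is a structure on $X$. Such pairs are coded by subsets of $\N$. Throughout, \emph{definable} means definable without parameters in second order arithmetic $(\N,2^\N;+,\times,\in)$.

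\begin{thmA}[Structure recognition]\label{thm:A}
For each definable set $\cA\subseteq\cE_d$ there is a group sentence $\phi_\cA$ with the following property. Whenever $G$ is admissible for some $(M,\tau)$, compact or not, we have $G\models\phi_\cA$ if and only if $(M,\tau)$ is equivalent to a member of $\cA$.
\end{thmA}

For example, one sentence recognizes the tight closed contact three-manifolds, and in each dimension one sentence recognizes the closed symplectic manifolds that admit a compatible complex structure.

The second result produces forms that no sentence distinguishes. Let
\[\per\colon\Omega(X)\longrightarrow\mathbb{P}H^2(X;\R)\]
send $\omega$ to the line spanned by $[\omega]$.

\begin{thmA}[Generic theories]\label{thm:B}
Let $P\subseteq\Omega(X)$ be a nonempty closed set in which each fiber of $\per$ is nowhere dense. Suppose that a countable group $\Delta\le\Diff(X)\times\R^*$ preserves $P$ and has a dense orbit in $P$. Then both conclusions of part (iii) of the Main Theorem hold, with the forms chosen in $P$.
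\end{thmA}

The proof of Theorem~\ref{thm:A} uses two techniques of~\cite{KKN1,KKN2}: points and arithmetic are coded by supports of group elements, and smoothness is recovered from the Bochner--Montgomery theorem. Those papers use transitivity on balls, or on balls of a given volume, which is unavailable here because of Gromov's nonsqueezing theorem. We work with transitivity on finite sets instead, and replace atlases by a dense orbit of a finitely generated subgroup. For related codings of finitely generated subgroups, see~\cite{KN}. The set theoretic arguments follow the pattern of Ajtai's work on second order equivalence~\cite{Ajtai} and of~\cite{HKNR}. The wild examples come from a density theorem of Entov and Verbitsky~\cite{EV}.

Section~\ref{s:interp} interprets the manifold and second order arithmetic in an admissible group. Section~\ref{s:recog} proves Theorem~\ref{thm:A}. Section~\ref{s:rigid} deduces the rigidity statements, and Section~\ref{s:fail} proves Theorem~\ref{thm:B} and finishes the proof of the Main Theorem.

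\section{Interpretability results}\label{s:interp}

In this section $G$ is admissible for $(M,\tau)$, and $M$ need not be compact. A relation is \emph{expressible} if it is given by a group formula that does not depend on $M$, $\tau$ or $G$. Objects other than group elements will be represented by tuples of group elements, modulo expressible equivalence relations.

\subsection{Preliminaries on Hamiltonian and contact flows}
We refer to~\cite{MS} for the theorems of Darboux, Moser and Gray. We use Darboux charts in which $\tau$ is
\[\sum_{i=1}^n dx_i\wedge dy_i\qquad\text{or}\qquad \ker\Big(dz+\sum_{i=1}^n(x_i\,dy_i-y_i\,dx_i)\Big).\]
In both cases, the linear action of $\Sp(2n,\R)$ on the variables $(x,y)$ preserves $\tau$. A compactly supported function $F$ on a chart determines a Hamiltonian or contact vector field $Z_F$, whose flow lies in $K(M,\tau)$. The value $Z_F(p)$ is a surjective linear function of the $1$--jet of $F$ at $p$. It is nonzero if $F(p)\ne0$ and $dF(p)\ne0$.

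An open set $U$ is \emph{regular} if $U=\inte\cl U$. The \emph{regular support} of $g$ is
\[\rs g=\inte\cl\{p\in M: gp\ne p\}.\]
The first part of the next lemma goes back to Boothby~\cite{Boothby}.

\begin{lem}\label{lem:flex}
Write $K=K(M,\tau)$.
\begin{enumerate}[(1)]
\item If $O\subseteq M$ is open and connected, then the elements of $K$ supported in $O$ act $k$--transitively on $O$ for every $k$.
\item Every relatively compact regular open set equals $\rs g$ for some $g\in K$.
\item At the origin of a Darboux chart, each element of $\Sp(2n,\R)$ is the germ of an element of $K$. In particular, there are $g\in K$ and $p\in M$ such that the points $g^kp$, $k\in\N$, are distinct and converge to a point which is not among them.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The fields $Z_F$ supported in $O$ span every tangent space of $O$. So the orbits in $O$ are open, and there is only one. The complement of a finite set in $O$ is connected, so the claim follows by induction on $k$.

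(2) Given such a set $U$, take a maximal disjoint family of open sets $B_i\subseteq U$, each a round ball $\{|u|<r_i\}$ compactly contained in a Darboux chart. The family is countable and its union is dense in $U$. Let $F_i=\exp(-1/(r_i^2-|u|^2))$ on $B_i$, extended by zero. The field $Z_{F_i}$ has at most one zero in $B_i$. For sufficiently small $\epsilon_i>0$, the series $\sum\epsilon_iZ_{F_i}$ converges in $C^\infty$ to a compactly supported Hamiltonian or contact field, and each summand has Lipschitz constant at most $1/2$ in its chart. If $\gamma$ is a $1$--periodic trajectory in $B_i$, then $\gamma'$ has mean zero, so
\[\max|\gamma'|\le\max|\gamma''|\le\tfrac12\max|\gamma'|\]
and $\gamma$ is constant. Hence the time-one map moves a dense subset of $U$. It is the identity off $U$.

(3) Cut off the quadratic Hamiltonians of the one-parameter subgroups of $\Sp(2n,\R)$. For the last claim, use a hyperbolic diagonal matrix and a point on a contracting axis.
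\end{proof}

\begin{lem}\label{lem:dense}
If $(X,\sigma)\in\cE_d$, then $K(X,\sigma)$ has a subgroup with $2d(d+1)$ generators all of whose orbits are dense in $X$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_d$ be the coordinate functions. In the symplectic case, their Hamiltonian fields span $TX$. In the contact case, contact fields correspond to sections of the line bundle $TX/\sigma$. Project the $d$ coordinate vector fields of $\R^d$ to $TX$, and then to sections $s_i$ of $TX/\sigma$. These have no common zero, so the $1$--jets of the sections $s_i$ and $u_js_i$ span the space of $1$--jets at each point. The corresponding contact fields therefore span $TX$.

In either case we have at most $d(d+1)$ fields. Take their flows at times $1$ and $\sqrt2$ as generators. Since $\Z+\sqrt2\,\Z$ is dense in $\R$, every orbit closure is invariant under all these flows. It is therefore open, and so equals $X$.
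\end{proof}

\subsection{Supports and their components}
A group of homeomorphisms is \emph{locally moving} if every nonempty open set supports a nontrivial element.

\begin{thm}[{Rubin~\cite[Theorem 2.5]{Rubin}; see also~\cite{MR}}]
There is a group formula $\theta(x,y)$ such that, for every locally moving group $G$ of homeomorphisms of a Hausdorff space and all $f,g\in G$, we have $G\models\theta(f,g)$ if and only if $\rs f\subseteq\rs g$.
\end{thm}

Put $\cS=\{\rs g:g\in G\}$. By Lemma~\ref{lem:flex}(2), the group $G$ is locally moving and $\cS$ is a basis for $M$. We may thus quantify over $\cS$, and inclusion is expressible. So is the action, since $g(\rs f)=\rs(gfg^{-1})$. Two members of $\cS$ meet exactly when they contain a common nonempty member. In the rest of this section, the letters $A,B,C,U,W$ denote members of $\cS$. The subgroup
\[G_A=\{g\in G:\rs g\subseteq A\}\]
consists of the elements that are the identity off $A$.

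\begin{lem}\label{lem:orbits}
The orbits of $G_A$ in $A$ are the connected components of $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:flex}(1), it suffices to show that each $g\in G_A$ preserves each component $D\ne M$ of $A$. In a chart around a boundary point of $D$, choose an open round ball in $D$ whose boundary contains a point $q\in\partial D$. As $A$ is regular, $q$ lies in the closure of the open set $M\setminus\cl A$. Hence $gq=q$ and the derivative of $g$ at $q$ is the identity. So $g$ maps the points of the inward radius near $q$ into the ball. Thus $gD$ meets $D$, and $gD=D$.
\end{proof}

It follows that a nonempty $B\subseteq A$ lies in a single component of $A$ if and only if, for all nonempty $B',B''\subseteq B$, some $g\in G_A$ satisfies $gB'\cap B''\ne\varnothing$. That component is then $\bigcup_{g\in G_A}gB$, and we represent it by the pair $(A,B)$. We can now quantify over the components of $A$, and express that a component meets, or lies in, a given member of $\cS$. We can also express that it meets the intersection of two members.

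The next lemma detects finiteness through the Lipschitz continuity of diffeomorphisms.

\begin{lem}\label{lem:finite}
A family $\cF$ of components of $A$ is finite if and only if both of the following hold.
\begin{enumerate}[(a)]
\item For every nonempty $W$, some translate $gW$ meets all members of $\cF$.
\item If $B$ and $C$ each meet all members of $\cF$, then so does $gB\cap C$ for some $g\in G_A$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\cF$ is finite, then (a) and (b) follow from Lemma~\ref{lem:flex}(1). Suppose that $\cF=\{D_1,D_2,\dots\}$ is infinite and satisfies (a). Taking $W$ relatively compact, we find points $c_i\in D_i$ in a fixed compact set. Choose a complete Riemannian metric, and let $\delta(x)$ be the distance from $x$ to the nonempty set $M\setminus A$. A shortest path from $c_i$ to $M\setminus A$ stays in $D_i$ until its endpoint, so it contains a point $b_i\in D_i$ with $i\,\delta(b_i)<\delta(c_i)$. Choose balls $B_i\ni b_i$ and $C_i\ni c_i$ of radius less than one, with closures in $D_i$, such that
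\begin{equation}\label{eq:depth}
i\cdot\sup_{B_i}\delta<\inf_{C_i}\delta.
\end{equation}
The sets $B=\inte\cl\bigcup B_i$ and $C=\inte\cl\bigcup C_i$ are bounded, and hence belong to $\cS$. Moreover $B\cap D_i\subseteq\cl B_i$ and $C\cap D_i\subseteq\cl C_i$.

Let $g\in G_A$. The shortest paths from points of $B$ to $M\setminus A$ lie in a compact set, on which the derivative of $g$ has norm at most some $\lambda$. Since $g$ fixes $M\setminus A$ pointwise, $\delta(gx)\le\lambda\delta(x)$ for $x\in B$. Since $g$ preserves $D_i$, inequality~\eqref{eq:depth} shows that $gB\cap C$ misses $D_i$ for $i\ge\lambda$. So (b) fails.
\end{proof}

We may therefore use the quantifiers ``for infinitely many components of $A$'' and ``for almost all components of $A$'', where \emph{almost all} means all but finitely many.

\subsection{Points}
We say that $A$ \emph{converges to} $p\in M$ if $A$ has infinitely many components and every neighborhood of $p$ contains almost all of them. For example, take a sequence of disjoint closed coordinate balls that avoid $p$ and converge to $p$. The union of their interiors is regular and relatively compact, so it lies in $\cS$ and converges to $p$.

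For arbitrary $A$, let $L(A)$ be the closed set of points all of whose neighborhoods meet infinitely many components of $A$.

\begin{prop}\label{prop:points}
The set $M$, the action of $G$ on $M$, and the relation $p\in U$ are uniformly interpretable in $G$.
\end{prop}

\begin{proof}
We claim that $A$ converges to some point if and only if:
\begin{enumerate}[(1)]
\item $A$ has infinitely many components;
\item every nonempty $W$ has a translate that contains almost all components of $A$;
\item there are nonempty $W,W'$ such that, for every $g\in G$, one of $gW$ and $gW'$ meets only finitely many components of $A$.
\end{enumerate}
If $A$ converges, then (2) follows from transitivity, and (3) holds whenever $W$ and $W'$ have disjoint closures. Conversely, by (1) and (2), almost all components lie in one compact set and $L(A)\ne\varnothing$. If $L(A)$ had two points, then $2$--transitivity would contradict (3). So $L(A)=\{p\}$, and $A$ converges to $p$ by compactness.

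Suppose that $A$ and $A'$ converge to $p$ and $p'$. Then $p\ne p'$ if and only if, for all nonempty $W,W'$, there is $g\in G$ such that $gW$ contains almost all components of $A$ and $gW'$ contains almost all components of $A'$. One direction is again $2$--transitivity; for the other, take $W,W'$ with disjoint closures. Thus $M$ is interpreted as a quotient of the family of convergent sets. The action is expressible because $gA$ converges to $gp$.

Finally, $p\in U$ if and only if every set converging to $p$ has almost all of its components in $U$. Indeed, if $p\notin U$, then $p$ lies in the closure of $M\setminus\cl U$, and the balls in the example above can be chosen outside $U$.
\end{proof}

\subsection{Second order arithmetic and orbits}
For each $m$, fix a computable enumeration $w_0,w_1,\dots$ of the group words in $m$ letters.

\begin{prop}\label{prop:arith}
The standard model $(\N,2^\N;+,\times,\in)$ is uniformly interpretable in $G$. Moreover, for each $m$ the relation
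\[q=w_k(g_1,\dots,g_m)\,p\]
between $k\in\N$, $g_1,\dots,g_m\in G$ and $p,q\in M$ is expressible.
\end{prop}

\begin{proof}
Every finite subset of $M$ has the form $L(A)$: take a union of convergent sets with disjoint closures. A set $L(A)$ is finite if and only if it is discrete and is contained in a translate of each nonempty $W$. Hence we can quantify over finite subsets of $M$.

By Lemma~\ref{lem:flex}(1), every bijection between finite subsets of $M$ extends to an element of $G$. We interpret $\N$ as the set of $G$--orbits of finite sets, with addition given by disjoint union. For $a,b\ge1$, a finite set $E$ has $ab$ elements exactly when some $g\in G$ permutes $E$ with $b$ cycles, each of length $a$. This is expressible, since the cycles are the minimal nonempty invariant subsets, and their number is the size of a transversal. We obtain $(\N;+,\times)$.

Next, the points $p,gp,\dots,g^kp$ are distinct and $g^kp=q$ if and only if there is a set $E\ni p,q$ of size $k+1$ such that
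\[g(E\setminus\{q\})=E\setminus\{p\}\]
and no nonempty subset of $E\setminus\{q\}$ is $g$--invariant. To see that this suffices, follow $p$ under $g$. No point repeats before $q$ is reached, and the points of $E$ not visited form an invariant set, which must be empty.

Every finite list of distinct points has the form $p,gp,\dots,g^kp$. An arbitrary finite sequence of points is given by such a list and a finite sequence of indices, which is coded by a natural number. So we can quantify over finite sequences of points and refer to their entries. Now $q=w_k(g_1,\dots,g_m)p$ says that there is a sequence from $p$ to $q$ whose steps apply the successive letters of $w_k$, read from the right. This proves the second assertion.

In particular, each triple $(g,p,U)$ determines a set
\[\{k\in\N:g^kp\in U\}\]
with expressible membership. Every subset $S\subseteq\N$ occurs. Indeed, take $g,p$ as in Lemma~\ref{lem:flex}(3), choose disjoint closed balls around the points $g^kp$ that avoid the limit point and converge to it, and let $U$ be the union of the interiors of the balls with $k\in S$. Identifying triples that determine the same set, we obtain $2^\N$.
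\end{proof}

\section{Structure recognition}\label{s:recog}

\subsection{Definable families of structures}\label{ss:codes}
Real numbers, sequences of real numbers and compact subsets of Euclidean spaces are coded by subsets of $\N$ in the standard way. A continuous map on a compact set is coded by its graph. The usual definitions of submanifolds, smoothness, derivatives and integrals are then formulae of second order arithmetic.

For $(X,\sigma)\in\cE_d$, we regard $\sigma$ as a smooth map $X\to\R^{d\times d}$. A symplectic form gives a skew matrix, extended by zero on the normal space. A contact structure gives the orthogonal projection onto the contact hyperplane. With these conventions $\cE_d$ is definable, as are the relation of equivalence on $\cE_d$ and the relation $f\in\Diff(X)$. So is the relation $f\in K(X,\sigma)$, which asserts the existence of a smooth isotopy satisfying a differential condition. Replacing quantifiers over the group by quantifiers over codes gives the following.

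\begin{lem}\label{lem:converse}
For every group sentence $\phi$, the set of $(X,\sigma)\in\cE_d$ with $K(X,\sigma)\models\phi$ is definable. The same holds for the symplectomorphism group and its identity component.\qed
\end{lem}

\subsection{Smoothness of conjugacies}
We need the following case of the Bochner--Montgomery theorem.

\begin{thm}[{\cite[Theorem 4]{BM}}]\label{thm:BM}
A jointly continuous action of $\R$ on a manifold by $C^\infty$ diffeomorphisms is jointly $C^\infty$.
\end{thm}

The next lemma is a variant of a result of Banyaga~\cite{Ban1}, which extends a theorem of Takens.

\begin{lem}\label{lem:smooth}
Let $(X,\sigma)$ and $(M,\tau)$ be closed, and let $h\colon X\to M$ be a homeomorphism such that
\[hK(X,\sigma)h^{-1}\le\Aut(M,\tau)\qquad\text{and}\qquad h^{-1}K(M,\tau)h\le\Diff(X).\]
Then $h$ is an equivalence.
\end{lem}

\begin{proof}
Fix $x\in X$, and choose flows $f_1^t,\dots,f_r^t$ in $K(X,\sigma)$ whose velocities at $x$ form a basis of $T_xX$. Then $(t_1,\dots,t_r)\mapsto f_1^{t_1}\cdots f_r^{t_r}x$ is a chart near $x$. In this chart, $h$ is the map
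\[(t_1,\dots,t_r)\longmapsto (hf_1^{t_1}h^{-1})\cdots(hf_r^{t_r}h^{-1})\,h(x),\]
which is smooth by Theorem~\ref{thm:BM}. The same argument applies to $h^{-1}$, so $h$ is a diffeomorphism. By the parity of the dimension, $\sigma$ and $\sigma'=h^*\tau$ are structures of the same kind.

In the symplectic case, each element of $K(X,\sigma)$ multiplies $\sigma'$ by a constant. The constant is $1$, since the element acts trivially on cohomology and $[\sigma']\ne0$. By Lemma~\ref{lem:flex}(3), the form $\sigma'_x$ is invariant under the symplectic group of $\sigma_x$, so it is a multiple of $\sigma_x$. By transitivity, the factor does not depend on $x$.

In the contact case, $\sigma'_x\cap\sigma_x$ is a nonzero subspace of $\sigma_x\cong\R^{2n}$. By Lemma~\ref{lem:flex}(3), it is invariant under $\Sp(2n,\R)$, which acts irreducibly. Hence $\sigma'_x=\sigma_x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
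Put $m=2d(d+1)$. Consider the following data: a pair $(X,\sigma)\in\cA$, a sequence $(x_k)_{k\in\N}$ in $X$, elements $g_1,\dots,g_m\in G$, and a point $p\in M$. By Propositions~\ref{prop:points} and~\ref{prop:arith}, we can quantify over such data. Set
\[p_k=w_k(g_1,\dots,g_m)\,p,\qquad h=\cl\{(x_k,p_k):k\in\N\}\subseteq X\times M.\]
Membership in $h$ is expressible: $(x,q)\in h$ if and only if, for every $\epsilon>0$ and every $U\in\cS$ containing $q$, there is $k$ with $|x_k-x|<\epsilon$ and $p_k\in U$. Let $\phi_\cA$ assert that there are data for which:
\begin{enumerate}[(a)]
\item $h$ is the graph of a continuous bijection $X\to M$;
\item for every $f\in K(X,\sigma)$ there is $g\in G$ with $hf=gh$;
\item for every $g\in G$ there is $f\in\Diff(X)$ with $hf=gh$.
\end{enumerate}
Continuity is expressed using the basis $\cS$, and the equations are expressed pointwise. So $\phi_\cA$ is a group sentence.

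Suppose that $G\models\phi_\cA$. Since $X$ is compact, $h$ is a homeomorphism and $M$ is closed. By (b), (c) and Lemma~\ref{lem:smooth}, the map $h$ is an equivalence.

Conversely, let $h_0\colon(X,\sigma)\to(M,\tau)$ be an equivalence with $(X,\sigma)\in\cA$. It conjugates $K(X,\sigma)$ onto $K(M,\tau)\le G$, because rescaling a symplectic form does not change its Hamiltonian group. By Lemma~\ref{lem:dense}, we can choose $g_1,\dots,g_m$ and $p$ so that $(p_k)$ is dense. Put $x_k=h_0^{-1}(p_k)$. Then $h$ is the graph of $h_0$, and (a)--(c) hold.\qed

\begin{rem}\label{rem:param}
The proof allows a free variable $S\in2^\N$. If the relation $(X,\sigma)\in\cA_S$ is definable, we obtain a formula $\phi(S)$ that holds exactly when $(M,\tau)$ is equivalent to a member of $\cA_S$.
\end{rem}

\section{Rigidity}\label{s:rigid}

By the Nash--Tognoli theorem over $\Q$, due to Ghiloni and Savi~\cite{GS}, every closed manifold is diffeomorphic to a nonsingular real algebraic set $X\subseteq\R^d$ cut out by polynomials with rational coefficients. We fix such a model, which is in particular definable. Polynomial maps with rational coefficients are dense in $C^\infty(X,\R^{d\times d})$. The $C^k$--balls of rational radius around them, for $k\in\N$, give a basis of definable open sets for $\Omega(X)$, and likewise for the space of contact structures on $X$. We call these sets \emph{basic}, and regard them as subsets of $\cE_d$.

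\begin{lem}\label{lem:moser}
Every $\omega\in\Omega(X)$ has a neighborhood in which any two forms with the same value of $\per$ are equivalent.
\end{lem}

\begin{proof}
Choose an almost complex structure $J$ tamed by $\omega$. The closed $2$--forms taming $J$ make up an open convex cone $\cO\subseteq\Omega(X)$. Suppose that $\omega_0,\omega_1\in\cO$ and $[\omega_1]=c[\omega_0]$. Then $c>0$, since otherwise $\omega_1-c\,\omega_0$ would be an exact symplectic form on a closed manifold. The segment from $c\,\omega_0$ to $\omega_1$ consists of cohomologous symplectic forms, so Moser's theorem applies.
\end{proof}

\begin{prop}\label{prop:closure}
Let $\omega\in\Omega(X)$, and let $G\equiv H$ be admissible for $(X,\omega)$ and $(N,\tau')$. Then $(N,\tau')$ is equivalent to $(X,\omega')$ for some $\omega'$ whose orbit has the same closure as the orbit of $\omega$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:A} with $\cA=\Omega(X)$ shows that $(N,\tau')$ is equivalent to some $(X,\omega')$. For each basic set $\cO$, the sentence $\phi_\cO$ shows that the orbit of $\omega$ meets $\cO$ if and only if the orbit of $\omega'$ does.
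\end{proof}

\begin{proof}[Proof of the Main Theorem, parts (i) and (ii)]
Part (i) is immediate from Proposition~\ref{prop:closure}.

If $V=L$, then $2^\N$ has a definable well-ordering; see~\cite[Chapter 25]{Jech}. For $\omega\in\Omega(X)$, let $c(\omega)\subseteq\N$ be the least code of a form on $X$ equivalent to $\omega$. The sets $\cA_k=\{\omega:k\in c(\omega)\}$ are definable and invariant under equivalence. In the situation of Proposition~\ref{prop:closure}, the sentences $\phi_{\cA_k}$ show that $c(\omega)=c(\omega')$. So $\omega$ and $\omega'$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
We may assume that $M=X$ is a model as above.

(1) If $\tau$ is a contact structure, then by Gray's theorem it has a basic neighborhood $\cO$ consisting of structures equivalent to $\tau$. Take $\phi=\phi_\cO$.

If $\tau$ is symplectic, rescale it so that its periods are definable. Represent a basis of $H_2(X;\Z)/\text{torsion}$ by piecewise linear cycles with rational vertices in a tubular neighborhood of $X$, and project them to $X$. Integration over these cycles is definable, so the condition $[\omega]=[\tau]$ on $\omega\in\Omega(X)$ is definable. Choose a basic neighborhood $\cO$ of $\tau$ as in Lemma~\ref{lem:moser}. The definable set $\cA=\{\omega\in\cO:[\omega]=[\tau]\}$ contains $\tau$ and consists of forms equivalent to $\tau$. Take $\phi=\phi_\cA$.

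(2) Let $\ell=\per(\tau)$, and let $\Lambda$ be its orbit under $\Diff(X)$. The lines of positive square form an open subset of $\mathbb{P}H^2(X;\R)$ containing $\ell$. As $b^+=1$, this subset is a hyperbolic space (or a point), on which the integral isometries act properly discontinuously. An orientation reversing diffeomorphism sends $\ell$ outside this subset. Hence $\ell$ is isolated in $\Lambda$, and so also in $\cl\Lambda$.

Take $\omega'$ from Proposition~\ref{prop:closure}. There are forms $\omega_k\to\tau$ equivalent to $\omega'$. They lie in the orbit closure of $\tau$, so $\per(\omega_k)\in\cl\Lambda$. Thus $\per(\omega_k)=\ell$ for large $k$, and Lemma~\ref{lem:moser} shows that $\omega'$ is equivalent to $\tau$.

(3) Let $j\colon G\to H$ be an elementary embedding. Choose a code $S\subseteq\N$ for $(X,\tau)$, and a tuple $\bar g$ in $G$ that represents $S$. For each $k$, the assertion $k\in S$ is a formula in $\bar g$, so $j(\bar g)$ represents the same set in $H$. By Remark~\ref{rem:param}, one formula says that the underlying manifold is equivalent to the member of $\cE_d$ coded by $S$. It holds of $\bar g$ in $G$, and hence of $j(\bar g)$ in $H$.
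\end{proof}

\section{Failure of rigidity}\label{s:fail}

\subsection{Proof of Theorem~\ref{thm:B}}
For each $\gamma$ in the countable group $\Aut(H^2(X;\Z)/\text{torsion})$, put
\[R_\gamma=\{(\omega_0,\omega_1)\in P\times P:\per(\omega_1)=\gamma\per(\omega_0)\}.\]
This set is closed and its vertical sections are nowhere dense, so it is nowhere dense. Every pair of equivalent forms in $P$ lies in some $R_\gamma$. Note also that the dense orbit makes the action of $\Delta$ topologically transitive: every nonempty open subset of $P$ has a translate meeting any other.

Assume $\mathsf{PBP}$. For each sentence $\phi$, the set
\[\{\omega\in P:\Ham(X,\omega)\models\phi\}\]
is $\Delta$--invariant. By Lemma~\ref{lem:converse} it is projective, so it has the Baire property in $P$. By the topological zero--one law~\cite[Theorem 8.46]{Kechris}, it is meager or comeager. There are countably many sentences, so the theory of $\Ham(X,\omega)$ is constant on a comeager set $C\subseteq P$. The set
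\[(C\times C)\setminus\bigcup_\gamma R_\gamma\]
is comeager in $P\times P$. The space $P$ has no isolated points, since the fibers of $\per$ are nowhere dense. Mycielski's theorem~\cite[Theorem 19.1]{Kechris} therefore gives a Cantor subset of $P$ all of whose pairs of distinct points lie in this set. This proves the first conclusion.

For the second conclusion, drop $\mathsf{PBP}$. Choose a countable $\Delta$--invariant basis $\mathcal{B}$ of nonempty open subsets of $P$, and force with $\mathcal{B}\times\mathcal{B}$, ordered by inclusion. This poset is countable and atomless, so it is equivalent to Cohen forcing. As usual, $X$, $P$ and $R_\gamma$ are reinterpreted in the extension through their codes. The extension is generated by a generic pair $(\omega_0,\omega_1)\in P\times P$, which avoids all closed nowhere dense sets coded in the ground model. In particular it avoids each $R_\gamma$, so $\omega_0$ and $\omega_1$ are inequivalent in the extension.

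Each $(\delta_0,\delta_1)\in\Delta\times\Delta$ induces an automorphism of the poset. It replaces the generic pair by $(\delta_0\omega_0,\delta_1\omega_1)$, which generates the same extension and has isomorphic Hamiltonian groups. Hence if a condition forces $\Ham(X,\omega_0)\models\phi$, then so do all its translates. By topological transitivity every condition is compatible with one of these translates, so every condition forces this statement. Exchanging the two coordinates is also an automorphism of the poset, so every condition forces $\Ham(X,\omega_1)\models\phi$ as well. Since $\phi$ was arbitrary, the two groups are elementarily equivalent in the extension.\qed

\subsection{Wild manifolds}
A form is \emph{irrational} if its class is not a multiple of a rational class.

\begin{thm}[{Entov--Verbitsky~\cite[Theorem 9.2]{EV}}]\label{thm:EV}
Let $\mathcal{K}$ be the space of K\"ahler forms of volume one on an oriented torus $X=T^{2n}$ with $n\ge2$, or a connected component of the space of hyperk\"ahler forms of volume one on the K3 surface $X$. The closure of the $\Diff(X)$--orbit of each irrational form in $\mathcal{K}$ contains $\mathcal{K}$.
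\end{thm}

\begin{proof}[End of the proof of the Main Theorem]
Suppose that $X$ is wild, and let $P\subseteq\Omega(X)$ be the common closure of two distinct orbits. Any countable dense subgroup $\Delta\le\Diff(X)\times\R^*$ preserves $P$ and has a dense orbit in $P$. The fibers of $\per$ are closed. If one had interior in $P$, then by Lemma~\ref{lem:moser} some nonempty open subset of $P$ would lie in a single orbit. This is impossible, since that subset meets both dense orbits. So Theorem~\ref{thm:B} applies and gives part (iii).

It remains to verify the examples. Let $X$ and $\mathcal{K}$ be as in Theorem~\ref{thm:EV}. The forms in $\mathcal{K}$ give uncountably many lines in cohomology: consider the linear forms on the torus, or the two-sphere of K\"ahler forms of one hyperk\"ahler metric. So the irrational forms in $\mathcal{K}$ also give uncountably many lines, and they all have the same orbit closure. A single orbit gives only countably many lines. Hence $X$ is wild.

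If $(Y,\eta)$ is a closed symplectic manifold, then the forms $\omega\oplus\eta$, with $\omega\in\mathcal{K}$ irrational, likewise have a common orbit closure and give uncountably many lines. So $X\times Y$ is wild.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:independent}]
All three statements hold in $L$ by part (ii) of the Main Theorem. The first two fail after adding a Cohen real, by part (iii) applied to the product of the K3 surface with $(S^2)^{n-2}$.

For the third, let $P\subseteq\Omega(T^{2n})$ be the closed set of linear symplectic forms, and let $\Delta=\GL(2n,\Z)\times\Q^*$. The forms in $P$ of oriented volume one make up the homogeneous space $\SL(2n,\R)/\Sp(2n,\R)$. Since $\Sp(2n,\R)$ is noncompact, Moore's theorem~\cite[Section 2.2]{Zimmer} shows that $\SL(2n,\Z)$ acts ergodically on this space, and so has a dense orbit. Hence $\Delta$ has a dense orbit in $P$. The fibers of $\per$ in $P$ are punctured lines, and $P$ is open in a vector space of dimension $n(2n-1)>1$. By Theorem~\ref{thm:B}, the third statement also fails after adding a Cohen real.
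\end{proof}

\end{document}
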